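\documentclass[preprint,prd]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Search for Doubly Charged Higgs Bosons of Unknown Mass
at Linear $e^{-}e^{-}$ Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resonant process $e^-e^-\to H^{--}\to l^-l^-$ is studied without
assuming that the boson mass is known. The distribution of luminosity
over collision energies that reaches the smallest coupling throughout a
given mass range is derived and proved optimal. The construction allows
for beamstrahlung (BS), and for initial state radiation (ISR) it is
solved in closed form. For masses between half the maximum energy and
the maximum energy, and for small BS, this scan needs 12--14 times less
luminosity than radiative return to cover the whole range. It comes
within about 6\% of a bound that no beam spectrum can exceed. With
10~fb$^{-1}$ in total and a maximum energy of 3000~GeV, the estimated
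reach at every mass in the range is $h_{ee}\simeq4\times10^{-3}$ in the
electron channel and $h_{ee}\sqrt{B}\simeq8\times10^{-4}$ in a flavour
violating channel with branching ratio $B$.
\end{abstract}

\maketitle

\section{Introduction}

A linear collider such as the ILC or CLIC can be operated with two
highly polarized electron beams \cite{vision}. The initial state then
has the charge and lepton number needed to form a single doubly charged
Higgs boson. Such bosons occur in left-right symmetric models, in the
type-II seesaw and in the Zee--Babu model. Their pair production at the
LHC is governed by gauge couplings, whereas the formation rate in
$e^-e^-$ collisions measures the Yukawa coupling $h_{ee}$. The proposed
$\mu^+\mu^+$ collider $\mu$TRISTAN \cite{tristan} would do the same for
$h_{\mu\mu}$.

For leptonic decays ATLAS reports lower mass limits of 1080~GeV in the
left-right model and 900~GeV in the Zee--Babu model \cite{atlas}; a
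reanalysis finds weaker limits \cite{ghosh}. The indirect constraints
are collected in \cite{fukuyama}. A boson between 1.5 and 3~TeV with
small diagonal couplings is allowed by these data, and a lepton collider
may have to look for it with no information on its mass.

The published sensitivities depend strongly on this information.
\c{C}ak{\i}r \cite{cakir} found that 10~fb$^{-1}$ taken on the peak
probes $h_{ee}=3\times10^{-4}$ at 500~GeV and $10^{-3}$ at 3000~GeV, but
obtained only $5\times10^{-2}$ for a 1500~GeV boson at the 3000~GeV
machine. Radiation and smearing effects were also studied in \cite{atag}.

Two methods have been proposed for an unknown mass. Gunion \cite{gunion}
considered a scan in equal relative steps. Scans of this kind have been
carried out at low energy, for example by KEDR, where the luminosity per
point was adjusted to equalize the sensitivity \cite{kedr}. Cuypers and
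Raidal \cite{cuypers} showed that one can instead stay at the highest
energy and use radiative return, which reaches couplings below $10^{-3}$
in the muon channel. Production with a radiated photon is also used in
recent work on $\mu$TRISTAN \cite{fukuyama}, and the very strong BS of
wakefield colliders has been proposed as an automatic scan for vector
resonances \cite{cipressi}. To our knowledge, the best possible use of a
given luminosity or running time has not been determined.

In this paper we determine it. We construct the optimal run for any
luminosity spectrum that satisfies two monotonicity conditions, and give
it in closed form for ISR. We show that in a background free channel it
cannot be improved by adapting the energy to the data. We then obtain
discovery bounds for flavour violating and flavour conserving final
states and compare them with both earlier methods. The optimization is
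exact for the stated spectra. The numerical bounds are analytic
estimates at leading logarithmic accuracy, and no simulation is used.

\section{Leptonic Interactions}

We normalize the couplings by
\begin{equation}
{\cal L}_Y=h_{ij}\,\overline{l_i^{\,c}}P_X l_j\,H^{++}+{\rm h.c.},
\qquad X=L\ {\rm or}\ R,
\end{equation}
with $h_{ij}$ symmetric. Writing $m$ for the boson mass and
$h=|h_{ee}|$, the partial width into electrons is
\begin{equation}
\Gamma_{ee}=\frac{h^2m}{8\pi},
\end{equation}
as in \cite{cakir,gunion}. For $h=10^{-3}$ and $m=2$~TeV this is 80~keV.
Other decay modes are allowed, provided that the total width $\Gamma$
stays well below the beam energy spread.

\section{Production Cross Sections}

Let $\hat s$ be the squared energy of the colliding electrons after
radiation. For a final state with branching ratio $B$,
\begin{equation}
\sigma(\hat s)=F\,\frac{32\pi\,\Gamma_{ee}\,B\Gamma}
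{(\hat s-m^2)^2+m^2\Gamma^2}
\;\longrightarrow\;4\pi FBh^2\,\delta(\hat s-m^2),
\label{sigma}
\end{equation}
where $F=(1\pm P_1)(1\pm P_2)/4$ is the probability that both electrons
have the required helicity. This agrees with Eq.~(10) of \cite{cuypers}
and, for $F=1/4$, with Eq.~(8) of \cite{cakir}.

At nominal squared energy $s$, ISR and BS give $\hat s$ a probability
density $D(\hat s|s)$, which vanishes for $\hat s>s$. The beam energy
spread is added in the next section. A run that collects luminosities
$L_j$ at the values $s_j\le S$, where $\sqrt S$ is the maximum energy,
has the effective luminosity density
\begin{equation}
\rho(\hat s)=\sum_jL_j\,D(\hat s|s_j).
\label{rho}
\end{equation}
This is dimensionless, with $1~{\rm fb}^{-1}=3.894\times10^{11}$~GeV$^2$.
For a selection of efficiency $\epsilon$ the expected signal is
\begin{equation}
N(m)=4\pi F\epsilon Bh^2\,\rho(m^2).
\label{N}
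\end{equation}

The coupling that can be reached at every mass in $m_0<m<\sqrt S$ is
therefore set by
\begin{equation}
\rho_{\min}=\inf_{m_0^2<\hat s<S}\rho(\hat s).
\end{equation}
Since $D$ is normalized, $\int\rho\,d\hat s$ equals the total luminosity
$L=\sum_jL_j$. Hence
\begin{equation}
\rho_{\min}\le\frac{L}{S-m_0^2}
\label{ceiling}
\end{equation}
for every run and every beam spectrum. For numerical work we take
$m_0=\sqrt S/2$. This is the range in which pair production at the same
machine is closed.

For ISR alone we use the exponentiated leading logarithmic spectrum
\cite{isr}, normalized to one:
\begin{equation}
D(\hat s|s)=\frac1sK\!\left(\frac{\hat s}{s}\right),\qquad
K(x)=C\beta\,(1-x)^{\beta-1}\,\frac{1+x^2}{2},
\label{K}
\end{equation}
\begin{equation}
\beta=\frac{2\alpha}{\pi}\left(\ln\frac{S}{m_e^2}-1\right),\qquad
C=\frac{2(1+\beta)(2+\beta)}{4+3\beta+\beta^2}=1+\frac{3\beta}{4}+\dots
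\end{equation}
The change of $\beta$ across the scan, about 5\%, is beyond leading
logarithmic accuracy and is neglected. A run at the maximum energy has
$\rho_{\min}=K(1/4)L/S\simeq0.1\,L/S$, far below the value $4L/3S$
allowed by (\ref{ceiling}).

\section{Energy Scan}

Luminosity may take longer to collect at lower energy. We therefore give
a run the cost $T=\sum_j\tau(s_j)L_j$, where $\tau(s)$ is the time per
unit luminosity and $\tau(S)=1$. If the instantaneous luminosity grows
like $s^\gamma$, then $\tau=(S/s)^\gamma$, and $\gamma=0$ gives $T=L$.
The problem is to maximize $\rho_{\min}$ at fixed $T$.

We assume that $D$ is positive and continuous for
$m_0^2\le\hat s<s\le S$, and that in this region
\begin{itemize}
\item[(a)] $D(\hat s|s)$ is non-decreasing in $\hat s$;
\item[(b)] $D(\hat s|s)/\tau(s)$ is non-increasing in $s$.
\end{itemize}
The first condition says that the spectrum rises towards its peak. The
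second says that the production rate of a given boson does not fall when
the energy is lowered towards its mass. Both hold if
$D=K(\hat s/s)/s$ with $K$ non-decreasing and $\gamma\le1$. They also
allow spectra whose shape depends on the energy.

Take any set of available energies $S=s_1>\dots>s_n>s_{n+1}\equiv m_0^2$,
and write $D_{ij}=D(s_{i+1}|s_j)$ for $j\le i$ and $\tau_j=\tau(s_j)$.
Define $\ell_1,\dots,\ell_n$ by the triangular system
\begin{equation}
\sum_{j\le i}D_{ij}\,\ell_j=1,\qquad i=1,\dots,n.
\label{primal}
\end{equation}
\emph{The optimal run on these energies, and its value of $\rho_{\min}$,
are}
\begin{equation}
L_j=\rho_*\ell_j,\qquad \rho_*=\frac{T}{\sum_j\tau_j\ell_j}.
\label{optimum}
\end{equation}

To prove this, note that by (a) the infimum of $\rho$ on the interval
$(s_{i+1},s_i)$ is $\sum_{j\le i}D_{ij}L_j$. The run (\ref{optimum})
thus has $\rho_{\min}=\rho_*$ and cost $T$. Its luminosities are
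non-negative, because $\ell_1>0$ and the difference of consecutive rows
of (\ref{primal}) gives, by (a) and induction,
\begin{equation}
D_{ii}\,\ell_i=\sum_{j<i}\left(D_{i-1,j}-D_{ij}\right)\ell_j\ge0 .
\end{equation}
For the converse we use linear programming duality. Define $\nu_i$ by
$\sum_{i\ge j}\nu_iD_{ij}=\tau_j$ for $j=1,\dots,n$. Then $\nu_n>0$, and
(b) gives by downward induction
\begin{equation}
\nu_j\frac{D_{jj}}{\tau_j}=\sum_{i>j}\nu_i
\left(\frac{D_{i,j+1}}{\tau_{j+1}}-\frac{D_{ij}}{\tau_j}\right)\ge0 .
\end{equation}
Every run on these energies therefore satisfies
\begin{equation}
T=\sum_i\nu_i\sum_{j\le i}D_{ij}L_j\ \ge\ \rho_{\min}\sum_i\nu_i .
\end{equation}
The run (\ref{optimum}) gives equality, which completes the proof. The
relative luminosities $\ell_j$ do not depend on $\tau$, so the same scan
is optimal for every luminosity scaling allowed by (b).

The performance of this scan depends little on the spectrum. Multiply
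row $i$ of (\ref{primal}) by $s_i-s_{i+1}$, sum over $i$, and add $m_0^2$
times the last row. The result is
\begin{equation}
S=\sum_jA_j\ell_j,\qquad
A_j=\sum_{i\ge j}(s_i-s_{i+1})D_{ij}+m_0^2D_{nj},
\end{equation}
so that
\begin{equation}
\rho_*\ge A\,\frac{L}{S},\qquad A=\min_jA_j .
\label{A}
\end{equation}
Suppose that (a) holds down to $\hat s=0$ and that all steps equal
$\Delta s$. Comparing the sum with an integral gives
$A_j\ge\int_0^{s_j-\Delta s}D(\hat s|s_j)\,d\hat s$. Thus $A\ge1-\eta$,
where $\eta$ is the largest fraction of luminosity lying within one step
of the nominal energy. In the limit of a fine scan, $\eta\to0$, we find
\begin{equation}
\frac{L}{S}\ \le\ \rho_*\ \le\ \frac{L}{S-m_0^2}.
\label{sandwich}
\end{equation}
For $m_0=\sqrt S/2$ this fixes the optimum within a factor $4/3$,
however strong the radiation is.

We next check (a) in the presence of BS. In the CIRCE parametrization
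\cite{circe} each beam keeps an energy fraction $z$ with density
$a_0\delta(1-z)+a_1z^{a_2}(1-z)^{a-1}$. Let
$f(x)=(1-x)^{b-1}\varphi(x)$, with $b>0$ and $\varphi$ non-negative and
non-decreasing. The substitution $z=1-(1-x)t$ gives
\begin{equation}
\int_x^1\frac{dz}{z}\,z^{a_2}(1-z)^{a-1}f\!\left(\frac xz\right)
=(1-x)^{a+b-1}\!\int_0^1\!dt\;t^{a-1}(1-t)^{b-1}z^{a_2-b}\,
\varphi\!\left(\frac xz\right).
\end{equation}
At fixed $t$ both $z$ and $x/z$ increase with $x$. If $a_2\ge b$, the
result therefore has the same form as $f$, with $b$ replaced by $a+b$.
We start from (\ref{K}) and apply this once for each beam. Every term of
the ISR+BS spectrum is then non-decreasing on $(0,1)$ provided that
\begin{equation}
a_2\ge\beta+a,\qquad \beta+2a\le1 .
\end{equation}
For the synchrotron exponent $a=1/3$ and the values of $\beta$ used
below, $a_2\ge1/2$ suffices.

CLIC spectra are not well fitted by this factorized form \cite{ecfa}, so
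(a) has to be checked for the actual machine. If it fails, one can solve
(\ref{primal}) with $D$ replaced by the smaller, monotone function
$\inf_{\hat s\le s'<s}D(s'|s)$. The resulting run need not be optimal,
but it still achieves (\ref{A}), with $A$ computed from that function.

For ISR the continuous scan can be found explicitly. Put $x=\hat s/S$,
$y=s/S$ and $x_0=m_0^2/S$, and distribute the luminosity as
$dL=\rho_*S\,w(y)\,dy$ for $x_0<y<1$. The density $\rho$ equals $\rho_*$
over the whole mass range if
\begin{equation}
\int_x^1\frac{dy}{y}\,w(y)\,K\!\left(\frac xy\right)=1,\qquad 0<x<1 .
\label{abel}
\end{equation}
This is an equation of Abel type. The positivity of such inverses for
monotone kernels is known from the theory of Volterra equations
\cite{volterra}, and here it can be seen directly. For the Mellin
transforms $\tilde f(p)=\int_0^1x^{p-1}f\,dx$, Eq.~(\ref{abel}) reads
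$\tilde w\tilde K=1/p$. With ${\rm B}$ the Euler beta function,
\begin{equation}
\tilde K(p)=C\beta\,{\rm B}(p,\beta)\,
\frac{(p+r_+)(p+r_-)}{(p+\beta)(p+\beta+1)},\qquad
r_\pm=\frac{1+\beta\pm\sqrt{1-\beta^2}}{2}.
\end{equation}
Partial fractions and $\Gamma(1+\beta)\Gamma(1-\beta)=\pi\beta/\sin\pi\beta$
give
\begin{equation}
\tilde w(p)=\frac{\sin\pi\beta}{\pi\beta C}\,{\rm B}(p+\beta,1-\beta)
\left[1+\frac{\beta/2}{p+r_+}+\frac{\beta/2}{p+r_-}\right].
\end{equation}
Inverting term by term, we obtain the positive function
\begin{equation}
w(y)=\frac{\sin\pi\beta}{\pi\beta C}\left\{
\left(\frac{y}{1-y}\right)^{\!\beta}
+\frac\beta2\int_y^1\frac{dz}{z}
\left[\left(\frac yz\right)^{r_+}\!+\left(\frac yz\right)^{r_-}\right]
\left(\frac{z}{1-z}\right)^{\!\beta}\right\}.
\label{w}
\end{equation}
\emph{For every $\gamma\le1$ and $x_0$, the scan (\ref{w}) is optimal
among all runs, discrete or continuous, and it gives}
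\begin{equation}
\rho_*=\frac{T}{S\,W_\gamma},\qquad
W_\gamma=\int_{x_0}^1y^{-\gamma}w(y)\,dy .
\label{rhostar}
\end{equation}

Indeed, an arbitrary run has $S\rho(xS)=\int_{y>x}K(x/y)\,dL(y)/y$. Fix
$z\ge x_0$, multiply by $w(z/x)/x$ and integrate over $z<x<1$. By
(\ref{abel}), $\int_z^y w(z/x)K(x/y)\,dx/x=1$, and since $w\ge0$,
\begin{equation}
\int_{y>z}\frac{dL(y)}{y}
=S\int_z^1\frac{dx}{x}\,w\!\left(\frac zx\right)\rho(xS)
\ \ge\ S\rho_{\min}\int_z^1\frac{dy}{y}\,w(y).
\label{major}
\end{equation}
For $y>x_0$ we have
$y^{1-\gamma}=x_0^{1-\gamma}+(1-\gamma)\int_{x_0}^yz^{-\gamma}dz$. Adding
the inequalities (\ref{major}) with these non-negative weights gives
$T\ge S\rho_{\min}W_\gamma$, as claimed.

For numerical purposes it is enough to expand (\ref{w}):
\begin{equation}
w(y)=1+\beta\left[\tfrac12\ln y-\ln(1-y)-\tfrac14-\tfrac12y\right]
+O(\beta^2).
\end{equation}
For $x_0=1/4$ this gives, up to $O(\beta^2)$,
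\begin{equation}
W_0=0.750+0.342\beta,\quad W_{1/2}=1+0.288\beta,\quad
W_1=1.386+0.175\beta .
\end{equation}
A run at the maximum energy costs $G_\gamma=1/[K(x_0)W_\gamma]$ times as
much as the scan for the same $\rho_{\min}$. Table~\ref{gain} lists this
factor. The bound (\ref{ceiling}) corresponds to $W_0=0.75$, so no
shaping of the beam spectrum can improve on the scan by more than about
6\% in luminosity.

\begin{table}
\caption{Gain $G_\gamma$ of the optimal scan over radiative return in
covering $\sqrt S/2<m<\sqrt S$, for ISR alone. $G_0$ is the gain in
luminosity. $G_{1/2}$ and $G_1$ are the gains in running time when the
instantaneous luminosity grows like $\sqrt s$ and $s$. For muon beams
$m_\mu$ replaces $m_e$ in $\beta$.\label{gain}}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Beams&$\sqrt S$ (GeV)&$\beta$&$K(1/4)$&$W_0$&$G_0$&$G_{1/2}$&$G_1$\\
\hline
$e^-e^-$&500&0.124&0.092&0.79&14&10&7.7\\
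$e^-e^-$&3000&0.140&0.105&0.80&12&9.2&6.8\\
$\mu^+\mu^+$&2000&0.087&0.064&0.78&20&15&11\\
\end{tabular}
\end{ruledtabular}
\end{table}

At equal luminosity the scan is more sensitive than radiative return
wherever $K(x)<1/W_0$, that is, up to $m\simeq0.96\sqrt S$. It also
improves the worst case of a scan with equal luminosity in equal
relative steps \cite{gunion}. That scan has $dL=L\,ds/(s\ln4)$, and
therefore
\begin{equation}
\rho(xS)=\frac{L}{S\,x\ln4}\int_x^1K(z)\,dz .
\end{equation}
At $m=0.99\sqrt S$ and $\beta=0.124$ this is $0.49\,L/S$, smaller than
$\rho_*=1.26\,L/S$ by a factor 2.6.

Strong BS reduces the advantage over a fixed energy, because it already
performs part of the scan. For any non-decreasing $K$,
Eq.~(\ref{sandwich}) gives $1\le G_0K(1/4)\le4/3$. As an illustration,
$K=0.4(1-x)^{-0.6}$ leaves only 21\% of the luminosity within 1\% of the
nominal energy, and it has $2.1\le G_0\le2.8$.

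Finally, the beam energy spread multiplies $s$ by a random factor $\xi$
of mean one. It replaces $\rho(\hat s)$ by
$\langle\rho(\hat s/\xi)/\xi\rangle$. The plateau therefore survives,
with height $\rho_*\langle1/\xi\rangle\ge\rho_*$, except within a few
beam widths of its ends. We exclude these narrow strips from now on.

The spread also lets a finite scan approach the continuous one. By
Poisson summation, a uniform comb of spacing $\Delta$ in $\ln s$, smeared
with a Gaussian of width $\sigma_s$, has a relative ripple of about
$2\exp(-2\pi^2\sigma_s^2/\Delta^2)$. This is 1.4\% for
$\Delta=2\sigma_s$. For a spread of 0.2\% in $\sqrt s$ \cite{gunion} we
thus estimate that about 170 settings are needed. A few settings give
only part of the gain. For five logarithmically spaced energies and
$\beta=0.124$, Eq.~(\ref{primal}) gives
$\ell_j/S=2.72$, 1.00, 0.61, 0.40 and 0.27, a gain of 2.2.

\section{Discovery Bounds}

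We take the detector parameters of \cite{cakir}: leptons are accepted
for $|\eta_l|<2$ with 98\% efficiency each, and the electron pair mass
resolution is 0.8\%. The scattering angle in the pair rest frame follows
from $c\equiv|\cos\theta^*|=\tanh(|\eta_1-\eta_2|/2)$, and we require
$c<c_0=0.86$. For $m>\sqrt S/2$ collinear radiation gives the pair a
rapidity of at most $\ln2$. Since ${\rm artanh}\,0.86+\ln2<2$, both
leptons are then accepted at every scan point. The decay is isotropic,
so $\epsilon=0.86\times0.98^2=0.826$ for all masses.

We treat $e^-e^-\to\mu^-\mu^-$ as background free \cite{cakir,cuypers}.
Following \cite{cuypers}, we ask for at least one event with probability
95\%, which means $N\ge\ln20$. By (\ref{N}) the scan meets this
requirement at every mass in the range if
\begin{equation}
h\sqrt B\ \ge\ \left(\frac{\ln20}{4\pi F\epsilon\,\rho_*}\right)^{1/2}.
\label{lfv}
\end{equation}

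This bound is also necessary, even for a strategy that chooses its
energies at random or in response to the muon pairs already seen. Until
the first event occurs, such a strategy follows a run that does not
depend on $m$ or $h$. By Jensen's inequality, the probability of seeing
nothing is
\begin{equation}
\left\langle e^{-N(m)}\right\rangle\ge e^{-\langle N(m)\rangle},
\end{equation}
where the average is over the random choices. The averaged run has cost
at most $T$, so $\inf_m\langle N(m)\rangle\le4\pi F\epsilon Bh^2\rho_*$.
If (\ref{lfv}) fails, some mass is therefore missed with probability
greater than 5\%.

If the boson decays only to electrons, it must be found above M{\o}ller
scattering. For fully polarized beams of equal helicity and $0\le c<1$,
the tree level cross section obeys
\begin{equation}
\frac{d\sigma_B}{dc}\le\frac{32\pi\alpha^2\kappa^2}{\hat s\,(1-c^2)^2},
\qquad\kappa_L=\frac{1}{4s_w^2c_w^2},\quad\kappa_R=\frac1{c_w^2}.
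\label{moller}
\end{equation}
Here $s_w$ and $c_w$ are the sine and cosine of the weak mixing angle.
Equality holds for $m_Z\to0$, and a finite $m_Z$ lowers the cross
section because the photon and $Z$ terms have the same sign. We use the
upper bound.

Let $u=\ln(m_{ee}^2/m^2)$, with $m_{ee}$ the reconstructed mass. We model
the response by a Gaussian $R(u)$ of width $\delta=0.016$. Photons close
to an electron are included in its cluster, and events with resolved
hard photons are rejected. We assume a combined efficiency
$\epsilon_0=0.8$ for this veto and for identification, common to signal
and background. When $\rho$ varies slowly on the scale $\delta$, the
signal and background densities in $(u,c)$ are
\begin{equation}
n_S=4\pi\epsilon_0h^2\rho\,R(u),\qquad
n_B=\epsilon_0\rho\,\frac{32\pi\alpha^2\kappa^2}{(1-c^2)^2}.
\end{equation}

An event weight $f$ gives the significance
$SS=\int fn_S\big/\sqrt{\int f^2n_B}$. By the Cauchy--Schwarz inequality
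this is largest for $f=n_S/n_B$. The tree level interference term is odd
about the peak and drops out against this even weight. Using
$\int R^2du=1/(2\sqrt\pi\delta)$, we find
\begin{equation}
SS^2=\frac{\sqrt\pi\,\epsilon_0J}{4\alpha^2\kappa^2\delta}\,
h^4\rho(m^2),\qquad J=\int_0^{c_0}(1-c^2)^2dc=0.530 .
\label{SS}
\end{equation}
The mass enters only through $\rho(m^2)$, so the same scan is optimal
for this peak search. For $\alpha=1/128$, $s_w^2=0.23$ and the less
favourable helicity $X=L$, a local $3\sigma$ signal is expected at every
mass for
\begin{equation}
h\ \ge\ 0.098\,\rho_*^{-1/4}.
\label{ee}
\end{equation}
In this channel optimality refers to the pooled distribution in $(u,c)$.
Using the nominal energy of each event, or returning to an excess, could
improve the reach further.

\begin{table}
\caption{Smallest coupling, in units of $10^{-4}$, that is probed at all
masses $\sqrt S/2<m<\sqrt S$ with $L=10$~fb$^{-1}$ and $F=1$. The
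flavour violating rows give $h\sqrt B$ from (\ref{lfv}) and scale as
$(FL)^{-1/2}$; for muon beams $h=|h_{\mu\mu}|$. The last two rows give
$h$ from (\ref{ee}) and scale as $L^{-1/4}$. The ISR+BS column is the
guarantee (\ref{sandwich}) for any monotone spectrum.\label{reach}}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Process&$\sqrt S$ (GeV)&Fixed energy&Scan&Scan&Bound (\ref{ceiling})\\
&&ISR&ISR&ISR+BS&\\
\hline
\multicolumn{2}{l}{$\rho_{\min}S/L$}&$K(1/4)$&$1/W_0$&1&4/3\\
\hline
$e^-e^-\to\mu^-\mu^-$&500&4.5&1.21&1.4&1.18\\
$e^-e^-\to\mu^-\mu^-$&3000&25&7.3&8.2&7.1\\
$\mu^+\mu^+\to e^+e^+$&2000&22&4.8&5.4&4.7\\
$e^-e^-\to e^-e^-$&500&28&15&16&15\\
$e^-e^-\to e^-e^-$&3000&67&36&38&36\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results are shown in Table~\ref{reach}. The 500~GeV rows are given
for comparison with earlier work, since the LHC excludes these masses
when decays to electrons and muons dominate. For a spectrum that is not
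monotone, the ISR+BS entries are multiplied by $A^{-1/2}$ in the flavour
violating channels and by $A^{-1/4}$ in the electron channel.

At 3000~GeV even the electron channel reaches $3.8\times10^{-3}$,
compared with $5\times10^{-2}$ at $m=1500$~GeV in \cite{cakir} for the
same luminosity. Only a factor of about 2 in this ratio is due to the
scan. The rest is already present in our fixed energy estimate, and we
have not traced that difference to a specific feature of the simulation
in \cite{cakir}. The gain due to the method is measured by comparing the
columns of Table~\ref{reach}.

A direct comparison is possible with \cite{cuypers}. We take the singlet
scalar of that paper with $L=3.25\times10^7S$, $B=1/3$, $F=\epsilon=1$
and $\sqrt S=500$~GeV. Its Eq.~(18) gives $h=2.7\times10^{-4}$ at
$m=\sqrt S/2$. That formula uses a deliberately rough spectrum, which
exceeds (\ref{K}) by a factor 2.8 at $x=1/4$. With (\ref{K}) the same
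method gives $4.9\times10^{-4}$. The scan gives $1.3\times10^{-4}$ over
the whole range.

\section{Conclusions}

We have found the best way to share the luminosity of an $e^-e^-$
collider among energies in the search for a narrow doubly charged Higgs
boson of unknown mass. The solution is (\ref{optimum}) for spectra
satisfying (a) and (b), and (\ref{w}) for ISR. For any monotone spectrum,
a fine scan yields at least $4\pi F\epsilon Bh^2L/S$ expected events at
every mass in its range.

When BS is small, the scan covers $\sqrt S/2<m<\sqrt S$ with 12--14 times
less luminosity than radiative return, or 20 times less for muon beams.
The worst case coupling improves by a factor 3.5--4.5 in the flavour
violating channels and by about 1.9 in the electron channel. In the
flavour violating channels, no other strategy or beam spectrum can lower
it by more than about 3\% at equal luminosity. For very broad spectra the
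gain in luminosity is smaller, between 2 and 3 in our example.

These results do not improve the reach when the mass is already known to
within the beam spread, since one should then run on the peak. The
absolute bounds neglect electroweak corrections, systematic errors and
the time needed to retune the machine. A machine study can insert
simulated spectra directly into (\ref{primal}). The scan uses only the
narrowness of the resonance, so it also applies to vector bileptons and
to neutral resonances at $e^+e^-$ and $\mu^+\mu^-$ colliders.

\end{document}
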